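# LIE AFFGROUPOIDS AND THEIR HULLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce Lie affgroupoids, the global counterparts of Lie brackets on affine bundles, and determine exactly which of them have a Lie groupoid hull. We compute the monodromy of the Lie algebroid hull of an arbitrary Lie affgebroid relative to its vector part. This gives a necessary and sufficient condition for integrability, with no completeness assumption. The duality with aff-Poisson brackets is extended to groupoids.

## 1. Introduction

In time-dependent mechanics the velocities form an affine bundle, and the role of the tangent Lie algebroid is played by a Lie affgebroid ([7], [13]). Grabowska, Grabowski and Urbański proved two structure theorems for a Lie affgebroid $A$ with vector part $V$. First, $A$ is the level set of a 1-cocycle on a unique Lie algebroid $\widehat A$, its hull ([7], Theorems 10 and 11). Second, Lie affgebroid brackets on $A$ correspond to linear aff-Poisson brackets on the dual bundle $A^\dagger\to V^*$ ([7], Theorem 19; see also [8]). Both theorems are infinitesimal, and [7] ends by asking for a groupoid version. We give one here.

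A section of $A$ presents $\widehat A$ as a semi-direct product $\mathbb R\ltimes V$. If $V$ is integrable and the anchor of the section is a complete vector field, then $\widehat A$ is integrated by a semi-direct product of groupoids. Such a section need not exist: for the bundle of first jets it exists only when space-time is a product with the time axis.

Earlier results avoid this difficulty by additional hypotheses. Moerdijk and Mrčun [14] integrate a semi-direct product when its kernel is a foliation or satisfies a properness or compactness condition, and they ask whether integrability of the two factors always suffices. Brahic [2] computes the monodromy of an extension with a complete Ehresmann connection. Hepworth [9] constructs flows of compactly supported vector fields on proper stacks. The obstructions of Crainic and Fernandes [3] apply to $\widehat A$, as to any Lie algebroid, but they are defined by spheres in the leaves of $\widehat A$ and are not expressed through $V$.

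Section 2 fixes the notation. In Section 3 we define Lie affgroupoids and their Lie affgebroids.

The groupoid hull theorem is proved in Section 4. A Lie affgroupoid has a hull if and only if the integral curves of its structure vector fields are unique. In particular, every Hausdorff one has a hull.

In Section 5 we find, for every Lie affgebroid, the kernel $K$ of the map $\mathcal G(V)\to\mathcal G(\widehat A)$ of Weinstein groupoids. We show that $\widehat A$ is integrable if and only if $V$ is integrable and $K$ is discrete. This always holds when $\mathcal G(V)$ is a Hausdorff Lie groupoid. An example shows that Hausdorff integrability of $V$ is not enough, and that $\mathbb R$ cannot be replaced by $\mathbb R^2$. It also answers the question of [14] in the negative.

Section 6 contains the global duality theorem and a criterion for the integrability of aff-Poisson brackets.

## 2. Lie affgebroids and Lie groupoids: notation and preliminaries

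Manifolds are Hausdorff, except possibly the arrow manifolds of Lie groupoids. Morphisms between objects over $M$ cover the identity unless another base map is indicated.

Let $A\to M$ be an affine bundle modelled on $V$, and let $A^\dagger$ be the bundle of affine functions on its fibres. The constant function $1$ is a section $\phi$ of $A^\dagger$. Inside $\widehat A=(A^\dagger)^*$ we have $A=\{\phi=1\}$ and $V=\{\phi=0\}$.

Choose a section $a$ of $A$. By [7], a Lie affgebroid structure on $A$ amounts to a Lie algebroid structure on $V$, with anchor $\rho$, and a derivation $D$ of this Lie algebroid over a vector field $\xi$. The bracket and the anchor of $A$ are
$$[a+u,a+v]=Dv-Du+[u,v],\qquad \gamma(a+u)=\xi+\rho(u). \tag{1}$$
The hull is $\widehat A=\mathbb Ra\oplus V$ with $[a,u]=Du$, and $\mathrm d\phi=0$. We write $\xi_t\colon M_t\to M_{-t}$ for the maximal local flow of $\xi$. The derivation generates Lie algebroid isomorphisms $\Psi_t\colon V|_{M_t}\to V|_{M_{-t}}$ over $\xi_t$, with $\partial_t\Psi_t^*u=\Psi_t^*Du$.

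Let $G\rightrightarrows M$ be a Lie groupoid with source $\alpha$ and target $\beta$. The product $gh$ is defined when $\alpha g=\beta h$. The source fibres are automatically Hausdorff: if $g_n$ converges in a fibre to $g$ and to $g'$, then the constant sequence $g_n^{-1}g_n$ converges to $g^{-1}g'$.

We put $\mathrm{Lie}(G)=\ker T\alpha|_M$ and denote the product in the tangent groupoid $TG$ by a dot. A section $u$ defines the right- and left-invariant vector fields
$$\overrightarrow u(g)=u(\beta g)\cdot 0_g,\qquad \overleftarrow u(g)=0_g\cdot u(\alpha g)^{-1}.$$
A *normal subgroupoid* contains $M$, lies in the isotropy bundle, and is stable under conjugation. It is *discrete* if $M$ is open in it.

We use the following standard facts.

- **(F1)** ([3]) For a Lie algebroid $E$, an $E$-path is a Lie algebroid morphism $TI\to E$, where $I=[0,1]$. A homotopy is a morphism $TI^2\to E$ vanishing along the two lateral sides. The homotopy classes form a groupoid $\mathcal G(E)$, functorial in $E$. For a morphism from the tangent bundle of a rectangle, the product of the four edges is a unit. If $E$ is integrable, $\mathcal G(E)$ is its source-simply connected Lie groupoid.
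- **(F2)** ([14], §3) Subalgebroids of integrable Lie algebroids are integrable. Morphisms of integrable Lie algebroids integrate when the domain groupoid is source-simply connected. A morphism from a source-connected groupoid is determined by its derivative.
- **(F3)** ([12]; [14], §4) A multiplicative vector field $X$ on $G$ defines a derivation of $\mathrm{Lie}(G)$ by $[X,\overrightarrow u]=\overrightarrow{Du}$. For source-simply connected $G$ this correspondence is bijective.
- **(F4)** ([11]) If $a$ is a section of $\mathrm{Lie}(G)$ with anchor $\xi$, the integral curve $e_t(x)$ of $\overrightarrow a$ through $1_x$ exists exactly when $x\in M_t$. It is smooth in $(t,x)$, and $e_s(\xi_tx)e_t(x)=e_{s+t}(x)$.

We omit the argument of $e_t$ when composability determines it.

## 3. Lie affgroupoids

**Example 1.** A *clock* on a Lie groupoid $H\rightrightarrows M$ is a morphism $\Phi\colon H\to(\mathbb R,+)$ whose derivative $\phi\in\mathrm{Sec}(\mathrm{Lie}(H)^*)$ vanishes nowhere. (Groupoids with a multiplicative function also underlie the Jacobi groupoids of [10].) Then $G=\ker\Phi$ is a Lie groupoid with Lie algebroid $V=\{\phi=0\}$. Put $A=\{\phi=1\}$. For $g\in G$, $a\in A_{\beta g}$ and $b\in A_{\alpha g}$, the vector
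$$\Gamma(a,g,b)=a\cdot0_g\cdot b^{-1} \tag{2}$$
is annihilated by $T\Phi$, so it is tangent to $G$.

For the pair groupoid of a space-time, the elapsed time is a clock. Here $G$ consists of the pairs of simultaneous events, and $A$ is the bundle of first jets. ♠

The properties of (2) can be stated without mentioning $H$.

**Definition 1.** A *Lie affgroupoid* consists of a Lie groupoid $G$, an affine bundle $A$ modelled on $V=\mathrm{Lie}(G)$, and a smooth map
$$A_{\beta g}\times\{g\}\times A_{\alpha g}\ni(a,g,b)\mapsto\Gamma(a,g,b)\in T_gG$$
such that

1. $\Gamma(a+u,g,b+v)=\Gamma(a,g,b)+u\cdot0_g\cdot v^{-1}$ for $u\in V_{\beta g}$ and $v\in V_{\alpha g}$;
2. $\Gamma(a_1,g,a_2)\cdot\Gamma(a_2,h,a_3)$ is defined and equals $\Gamma(a_1,gh,a_3)$.

A *morphism* is a morphism $F$ of Lie groupoids, together with an affine bundle map $f$ with linear part $\mathrm{Lie}(F)$, such that $TF\,\Gamma(a,g,b)=\Gamma'(fa,Fg,fb)$.

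By property 2, $\Gamma(a,1_x,a)$ is a unit of $TG$, that is, a vector $\gamma(a)\in T_xM$. Sections $a,b$ of $A$ define the *structure vector fields*
$$X_{a,b}(g)=\Gamma(a(\beta g),g,b(\alpha g)),\qquad X_a=X_{a,a}.$$
The field $X_a$ is multiplicative and covers $\xi=\gamma(a)$. Property 1 reads
$$X_{a+u,b+v}=X_{a,b}+\overrightarrow u+\overleftarrow v. \tag{3}$$
Conversely, fix $a$. Any multiplicative vector field is $X_a$ for a unique $\Gamma$: define $\Gamma$ by property 1, and use the linearity of the product of $TG$ to get property 2. Likewise, $(F,f)$ is a morphism as soon as $X_a$ and $X'_{f(a)}$ are $F$-related.

**Theorem 1.** *For a Lie affgroupoid, the formula*
$$[X_{a,b},X_{a',b}]=\overrightarrow{[a,a']} \tag{4}$$
*defines a Lie affgebroid bracket on $A$ with anchor $\gamma$, independent of $b$. If $G$ is source-simply connected, every Lie affgebroid structure on $A$ with vector part $\mathrm{Lie}(G)$ comes from a unique $\Gamma$. In Example 1, the hull of this Lie affgebroid is $\mathrm{Lie}(H)$.*

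*Proof.* Let $D$ be the derivation defined by $X_a$. Left- and right-invariant fields commute, so (3) gives
$$[X_{a+u,b},X_{a+v,b}]=\overrightarrow{Dv-Du+[u,v]},$$
which is (1). The second assertion follows from (F3). In Example 1, $X_{a,b}$ is the restriction of $\overrightarrow a+\overleftarrow b$, so (4) is the restriction of the bracket of $\mathrm{Lie}(H)$. ∎

Since $G$ may be non-Hausdorff, integral curves of $X_a$ are in general only locally unique. Their sources and targets are integral curves of $\xi$. Hence two of them that are composable at one time are composable at all common times. Products and inverses of integral curves are again integral curves.

Call a normal subgroupoid *invariant* if it contains every integral curve of $X_a$ that meets it. The isotropy bundle is invariant. Let $K(G)$ be the intersection of all invariant normal subgroupoids.

Invariance does not depend on $a$. Indeed, let $N$ be invariant for $X_a$, and let $c$ be an integral curve of $X_b$ in the isotropy bundle. Near any time $t_0$, take the integral curve $g$ of $X_{a,b}$ with $g(t_0)=1_{\alpha c(t_0)}$. Then $gcg^{-1}$ is an integral curve of $X_a$, so the condition $c(t)\in N$ is locally constant in $t$.

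**Definition 2.** A Lie affgroupoid is *separated* if $K(G)=M$. It is *complete* if it is separated and, for every section $a$, the integral curve of $X_a$ through $g$ exists as long as the integral curves of $\gamma(a)$ through $\alpha g$ and $\beta g$ both exist.

Considering $c_1^{-1}c_2$ shows that $G$ is separated if and only if two integral curves of $X_a$ that agree at one time agree at all common times. Thus every Hausdorff Lie affgroupoid is separated. Note that completeness of $G$ does not require $\gamma(a)$ to be complete.

## 4. The Lie groupoid hull of a Lie affgroupoid

**Definition 3.** A *hull* of a Lie affgroupoid $G$ is a Lie groupoid $H$ with a clock $\Phi$, together with a morphism of Lie affgroupoids $G\to\ker\Phi$ which is an open embedding.

By Theorem 1, the Lie algebroid of any hull is the hull $\widehat A$ of [7]. Morphisms of groupoids with clocks are required to preserve the clocks.

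**Theorem 2.** *A Lie affgroupoid $G$ has a hull if and only if it is separated. In that case there is a hull $(\widehat G,\widehat\Phi)$ with the following universal property: for every groupoid with a clock $(H',\Phi')$, every morphism of Lie affgroupoids $G\to\ker\Phi'$ extends uniquely to a morphism $\widehat G\to H'$. Moreover, $G=\ker\widehat\Phi$ if and only if $G$ is complete.*

The key is an algebraic lemma, whose proof adapts Neumann's permutational products of groups [15].

**Lemma 1.** *Let $L$ be a groupoid without topology. Let $\psi_t\colon L_t\to L_{-t}$, $t\in\mathbb R$, be isomorphisms between subgroupoids of $L$, not necessarily containing all units. Assume that $\psi_0=\mathrm{id}_L$, that $\psi_{-t}=\psi_t^{-1}$, and that $\psi_{s+t}$ is a restriction of $\psi_s\circ\psi_t$ for $s,t\ge0$. Then for every finite $T\subset\mathbb R$ there are morphisms $\lambda_\tau$, $\tau\in T$, from $L$ to a single group, injective on isotropy groups, such that*
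$$\lambda_{\tau+t}\circ\psi_t=\lambda_\tau\ \text{ on }L_t\qquad\text{whenever }\tau,\tau+t\in T. \tag{5}$$

*Proof.* Take an infinite set $S$ with $|S|>|L|$. Call a morphism from a subgroupoid $N\subset L$ to $\mathrm{Sym}(S)$ *free* if each isotropy group acts freely on $S$. In each orbit of $N$ choose a point $o$ and arrows $r_x\colon o\to x$, and let $N_o$ be the isotropy group at $o$.

Free morphisms exist: let $N_o$ act freely on $S\simeq N_o\times S$, and let $g$ act as $r_{\beta g}^{-1}gr_{\alpha g}$.

Any two free morphisms $\lambda,\lambda'$ on $N$ are conjugate. Both actions of $N_o$ have $|S|$ orbits, so a permutation $q_o$ intertwines them. With $q(x)=\lambda'(r_x)q_o\lambda(r_x)^{-1}$ we get
$$\lambda'(g)=q(\beta g)\lambda(g)q(\alpha g)^{-1}.$$

It follows that every free morphism $\lambda'$ on $N$ extends to a free morphism on $L$. Take any free $\lambda$ on $L$, find $q$ for $\lambda|_N$ and $\lambda'$, extend $q$ arbitrarily to the remaining objects, and conjugate $\lambda$ by it.

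Write $T=\{\tau_0<\dots<\tau_n\}$ and choose any free $\lambda_{\tau_0}$. Given $\lambda_{\tau_i}$, put $\delta=\tau_{i+1}-\tau_i$, and let $\lambda_{\tau_{i+1}}$ be a free extension of $\lambda_{\tau_i}\circ\psi_{-\delta}$ from $L_{-\delta}$ to $L$. Then (5) holds for neighbouring times. The assumptions on $\psi_t$ give it for all pairs. ∎

*Proof of the Theorem.* Fix a section $a$ of $A$ and put $\xi=\gamma(a)$.

*Step 1: necessity.* Let $\Phi$ be a clock on $H$, and let $e_t$ be associated by (F4) with a section $a$ satisfying $\phi(a)=1$. Then $\dot e_t=a\cdot0_{e_t}$ and $\Phi(e_t)=t$. By (2), for $g\in\ker\Phi$ the curve
$$c(t)=e_t(\beta g)\,g\,e_t(\alpha g)^{-1} \tag{6}$$
is an integral curve of $X_a$. Conversely, if $c$ is any integral curve with $c(0)=g$, then $e_t(\beta g)^{-1}c(t)e_t(\alpha g)$ has zero velocity, so (6) holds. Thus $\ker\Phi$ is separated and complete. Uniqueness of integral curves passes to open subsets, so an affgroupoid with a hull is separated.

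*Step 2: the abstract groupoid.* Suppose that $G$ is separated. The usual construction of the maximal flow needs only local existence and uniqueness of integral curves. It gives a smooth flow of $X_a$ with open domain. Its maps $\psi_t\colon G_t\to G_{-t}$ are isomorphisms of open subgroupoids over $\xi_t$, and they satisfy the assumptions of Lemma 1.

Consider the manifold
$$W=\{(t,g)\in\mathbb R\times G:\ \beta g\in M_t\},\qquad \alpha(t,g)=\alpha g,\quad \beta(t,g)=\xi_t(\beta g).$$
For a composable pair with $g\in G_{-t}$ put
$$(s,g)*(t,h)=(s+t,\ \psi_{-t}(g)h). \tag{7}$$
This product is smooth and its domain is open in the manifold of composable pairs.

Let $W^{(n)}$, $n\ge1$, be the manifold of composable words with $n$ letters from $W$. A *contraction* replaces two adjacent letters by their product (7). Let $\widehat G$ be the set of words modulo the equivalence generated by contractions, with concatenation as product. This is the associative completion of [5]. We verify its properties directly, since $W$ need not satisfy the connectedness assumptions made there.

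Let $j\colon W\to\widehat G$ be the class map. Write $g$ for $j(0,g)$ and $e_t(x)$ for $j(t,1_x)$. By (7), the elements $j(0,1_x)$ are units, $G\to\widehat G$ preserves products, and
$$j(t,g)=e_tg,\qquad e_se_t=e_{s+t},\qquad e_tg=\psi_t(g)e_t\quad(g\in G_t). \tag{8}$$
Hence $\widehat G$ is a groupoid, generated by $G$ and the $e_t$. The sum of the times in a word defines a morphism $\widehat\Phi\colon\widehat G\to\mathbb R$.

*Step 3: $j$ is injective.* By (8) and the existence of $\widehat\Phi$, it suffices to show that an isotropy element $k\in G$ which becomes a unit in $\widehat G$ is a unit. Take a finite chain of contractions and their inverses leading from $(0,k)$ to $(0,1_x)$.

For a word $w=(t_n,g_n)\cdots(t_1,g_1)$ put $\tau_0=0$ and $\tau_i=t_1+\dots+t_i$. Let $T$ consist of all these numbers for all words of the chain. Apply Lemma 1 to $G$ and set
$$\lambda(w)=\lambda_{\tau_{n-1}}(g_n)\cdots\lambda_{\tau_0}(g_1).$$
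A contraction does not change $\lambda(w)$, because (5) gives
$$\lambda_{\tau+t}(g)\lambda_\tau(h)=\lambda_\tau(\psi_{-t}(g)h)$$
and the other letters keep their times. Hence $\lambda_0(k)=1$, and $k$ is a unit.

*Step 4: the smooth structure.* Call a map $f$ from a manifold to $\widehat G$ *regular* if it is locally the class of a smooth map to some $W^{(n)}$. Products and inverses of regular maps are regular. We claim:

$(*)$ if $f$ is regular and $f(p)\in j(W)$, then $j^{-1}f$ is defined and smooth near $p$.

First, (7) has a local section through every point $((s,g),(t,h))$ of its domain. Choose a local section $k\mapsto(l(k),m(k))$ of the multiplication of $G$ through $(\psi_{-t}g,h)$, and take
$$(r,k)\mapsto\big((r-t,\psi_tl(k)),\,(t,m(k))\big).$$
Thus each contraction is a submersion from an open subset of $W^{(n)}$ to $W^{(n-1)}$.

Call a word *good* if, near it, the class map is $j$ composed with a smooth map to $W$. By composing with the contraction or with its local section, we see that a word is good if and only if its contraction is. One-letter words are good. So every word representing an element of $j(W)$ is good, which proves $(*)$.

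Through every element of $\widehat G$ there passes a regular local bisection $\sigma\colon U\to\widehat G$, namely a product of local bisections of $G$ and of maps $x\mapsto e_t(x)$. Define
$$j_\sigma(w)=\sigma(\beta w)\,j(w),\qquad w\in W,\ \beta w\in U.$$
These maps are injective and regular, and their images cover $\widehat G$.

Let $f$ be regular with $f(p)\in\operatorname{im}j_\sigma$. Applying $(*)$ to $\sigma\big((\beta\sigma)^{-1}\beta f\big)^{-1}f$ shows that $j_\sigma^{-1}f$ is defined and smooth near $p$. Therefore the $j_\sigma$ form an atlas, and the smooth maps to $\widehat G$ are exactly the regular ones. In particular, multiplication and inversion are smooth. The source is a submersion in each chart, so $\widehat G$ is a Lie groupoid. As a continuous image of $\bigsqcup_nW^{(n)}$, it is second countable if $G$ is.

The map $j$ is an open embedding and $\widehat\Phi j(t,g)=t$. So $\widehat\Phi$ is a clock and $G$ is open in its kernel. Identify $a(x)$ with $\partial_t|_{t=0}e_t(x)$. Differentiating the last relation of (8) gives $X_a(g)=a\cdot0_g\cdot a^{-1}$. Thus $\widehat G$ is a hull.

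*Step 5: universality.* Let $(F,f)\colon G\to\ker\Phi'$ be a morphism, and let $e'_t$ be associated with $f(a)$. Since $F$ maps integral curves to integral curves, (6) gives
$$F(\psi_tg)=e'_tF(g)(e'_t)^{-1}.$$
So $(t,g)\mapsto e'_tF(g)$ respects (7) and induces a morphism $\widehat G\to H'$. This morphism is smooth in the charts $j_\sigma$, preserves the clocks, and extends $(F,f)$. Any extension sends $e_t$ to $e'_t$, so the extension is unique.

*Step 6: the kernel.* If $G=\ker\widehat\Phi$, then $G$ is complete by Step 1. Conversely, let $G$ be complete. Write an element of $\ker\widehat\Phi$ as $g_ne_{t_n}\cdots g_1e_{t_1}g_0$ with $n$ minimal. Then all $t_i\neq0$ and $\sum t_i=0$.

If $n>0$, the word contains a piece $e_sge_t$ with $st<0$. Here $\beta g\in M_s$ and $\alpha g\in M_{-t}$, and $s$ and $-t$ have the same sign. By completeness, $g\in G_{-t}$ if $|t|\le|s|$, and $g\in G_s$ otherwise. Accordingly, the piece equals $e_{s+t}\psi_{-t}(g)$ or $\psi_s(g)e_{s+t}$. This contradicts minimality, so $n=0$. ∎

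The next statement is the global form of the correspondence between Lie affgebroids and Lie algebroids with a nowhere vanishing cocycle. We write $H^0$ for the source-connected component of $H$.

**Corollary 1.** *The functors $G\mapsto\widehat G$ and $H\mapsto\ker\Phi$ form an equivalence between complete Lie affgroupoids and groupoids with clocks that are generated by $\ker\Phi$ and $H^0$.*

*Proof.* The hull $\widehat G$ has this generation property, and its kernel is $G$ when $G$ is complete. For any $(H,\Phi)$ the affgroupoid $\ker\Phi$ is complete. The canonical morphism $\widehat{\ker\Phi}\to H$ preserves clocks and is the identity on their kernels, so it is injective. It is an isomorphism on Lie algebroids, hence an open embedding. Its image is the open subgroupoid generated by $\ker\Phi$ and the $e_t$, which is the subgroupoid generated by $\ker\Phi$ and $H^0$. ∎

## 5. Monodromy and integrability of the Lie algebroid hull

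Let $A$ be any Lie affgebroid, and fix a section $a$. Let $K(A)$ be the smallest normal subgroupoid $N$ of $\mathcal G(V)$ such that
$$[v]\in N\iff[\Psi_tv]\in N \tag{9}$$
for every $t$ and every $V$-path $v$ whose base path is a loop in $M_t$. This definition involves only $V$ and $D$.

The group $K(A)_x$ can be nontrivial because the flow may transport a null-homotopic loop while failing to transport any of its null-homotopies. The next theorem says that this is the only source of new relations in the hull. It assumes neither integrability nor completeness.

**Theorem 3.** *The kernel of $\mathcal G(V)\to\mathcal G(\widehat A)$ is $K(A)$. If $V$ is integrable and $\mathcal G(V)$ carries the affgroupoid structure of Theorem 1, then $K(A)=K(\mathcal G(V))$.*

*Proof.* Restrict the product Lie algebroid $T\mathbb R\times V$ to $\{(t,x):x\in M_t\}$, and define
$$\Theta(r\partial_t,u)=r\,a(\xi_tx)+\Psi_tu\in\widehat A,\qquad u\in V_x.$$
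This map covers $(t,x)\mapsto\xi_tx$ and is bijective on fibres. It relates $\partial_t$ to $a$, and $\Psi_t^*u$ to $u$ for each section $u$ of $V$. Since $\partial_t\Psi_t^*u=\Psi_t^*Du$, it is a Lie algebroid morphism.

For a $V$-loop $v$ over $M_t$, compose $\Theta$ with $\mathrm{id}\times v$ on the rectangle $[0,t]\times I$. By (F1), the classes of $v$ and $\Psi_tv$ are conjugate in $\mathcal G(\widehat A)$. So the kernel satisfies (9) and contains $K(A)$.

For the converse, put $L=\mathcal G(V)/K(A)$, and let $L_t$ consist of the classes of $V$-paths over $M_t$. By (9), $\Psi_t$ induces a well-defined isomorphism $\psi_t\colon L_t\to L_{-t}$. These maps satisfy the assumptions of Lemma 1.

Let $h\colon TI^2\to\widehat A$, with base map $m$, be a homotopy from a $V$-loop $v$ to the zero path. The form $h^*\phi$ is closed and vanishes along the boundary. Hence $h^*\phi=\mathrm d\tau$ for a function $\tau$ which is zero on the boundary.

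Choose $\varepsilon>0$ with $m(I^2)\subset M_\varepsilon\cap M_{-\varepsilon}$. Divide $I^2$ into a grid of squares $Q$ on which $\tau$ varies by less than $\varepsilon$. Let $\tau_Q$ be a value of $\tau$ on $Q$, chosen to be $0$ if $Q$ meets the boundary. Put
$$h_Q=\Psi_{\tau_Q-\tau}(h-a\,\mathrm d\tau)\colon TQ\to V.$$
The pair $(\mathrm d\tau,h_Q)$ is the lift of $h$ through $\Theta$ over the base map $(\tau-\tau_Q,\ \xi_{\tau_Q-\tau}m)$. It preserves anchors: this is clear for the $T\mathbb R$-component, and follows for the other component because each $\xi_t$ is a local diffeomorphism. Its pull-back therefore commutes with $\mathrm d$ on functions. It also commutes with $\mathrm d$ on the 1-forms pulled back by $\Theta$, and these generate all 1-forms. So $h_Q$ is a Lie algebroid morphism.

Apply Lemma 1 with $T$ the set of all $\tau_Q$. Label each oriented edge $\ell$ of $Q$ by $\lambda_{\tau_Q}[h_Q|_\ell]$. On an edge shared with $Q'$ we have $h_{Q'}=\Psi_{\tau_{Q'}-\tau_Q}h_Q$, so by (5) the label does not depend on the square. By (F1), the product of the labels around each square is $1$. Hence so is the product around $I^2$, which is $\lambda_0[v]$. Thus $[v]$ is a unit of $L$, that is, $[v]\in K(A)$.

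Now let $V$ be integrable. We claim that $t\mapsto[\Psi_tv]$ is an integral curve of $X_a$ for any $V$-path $v$. The claim is local in $t$ and stable under concatenation of paths. We may therefore assume that $t$ is small and that the path $g(r)$ with $\dot g=v\cdot0_g$, starting at a unit, stays in a flow box of $X_a$.

Since $[X_a,\overrightarrow u]=\overrightarrow{Du}$, the local flow of $X_a$ sends $u\cdot0_g$ to the right translate of $\Psi_tu$. It also preserves units. So it carries $g(r)$ to the corresponding path for $\Psi_tv$, which proves the claim.

By local uniqueness, every integral curve of $X_a$ is locally of this form. Hence a normal subgroupoid is invariant if and only if it satisfies (9). ∎

**Theorem 4.** *For a Lie affgebroid $A$ the following are equivalent:*

1. *the Lie algebroid hull $\widehat A$ is integrable;*
2. *$A$ is the Lie affgebroid of a separated Lie affgroupoid;*
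3. *$V$ is integrable and $K(A)$ is discrete in $\mathcal G(V)$.*

*In this case $\mathcal G(\widehat A)$ is the universal hull of $\mathcal G(V)/K(A)$.*

*Proof.* Write $G=\mathcal G(V)$ and $K=K(A)$.

(2)$\Rightarrow$(1) follows from Theorems 2 and 1.

(1)$\Rightarrow$(3). By (F2), $V$ is integrable and $\phi$ integrates to a clock $\Phi$ on $\mathcal G(\widehat A)$. The morphism $F\colon G\to\ker\Phi$ is an isomorphism on Lie algebroids, hence a local diffeomorphism. Its kernel is $K$ by Theorem 3. So $K$ is an embedded submanifold of the same dimension as $M$, and $M$ is open in it.

(3)$\Rightarrow$(2). Let $K'$ be the set of elements of $K$ through which there passes a local section of $\alpha$ with values in $K$. Multiplying sections, and conjugating them by local bisections, shows that $K'$ is a normal subgroupoid.

It is also invariant. Along a compact piece $c\colon[0,t]\to G$ of an integral curve, a finite composition of local flows gives a diffeomorphism from a neighbourhood of $c(0)$ to a neighbourhood of $c(t)$. This diffeomorphism covers $\xi_t$ and moves points along integral curves, so it carries local sections in $K$ to local sections in $K$. Since $K=K(G)$, we get $K'=K$.

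Let $\sigma$ be such a section through $k\in K$. For $k'\in K$ near $k$, the element $\sigma(\alpha k')^{-1}k'$ of $K$ is near a unit, so it is a unit. Thus $K$ coincides near $k$ with the image of $\sigma$. It is therefore an embedded normal subgroupoid with discrete isotropy groups. For such a subgroupoid, $G/K$ is a Lie groupoid and $G\to G/K$ is a local diffeomorphism ([4], §2).

The field $X_a$ is multiplicative and tangent to $K$, so it descends to $G/K$. This makes $G/K$ a Lie affgroupoid with Lie affgebroid $A$. An integral curve in $G/K$ lifts locally to integral curves in $G$, each of which lies in $K$ or misses it. So the set of times at which the curve is a unit is open and closed, and $G/K$ is separated.

For the last assertion, pull back the field $X_a$ of $\ker\Phi$ by $F$. The result is multiplicative with derivation $D$, so by (F3) $F$ is a morphism of affgroupoids. It factors through $G/K$ and extends to $\widehat{G/K}\to\mathcal G(\widehat A)$. By (F2) there is also a morphism in the opposite direction. Both induce the identity of $\widehat A$, and both groupoids are source-connected, so the two morphisms are mutually inverse. ∎

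**Corollary 2.** *If $\mathcal G(V)$ is a Hausdorff Lie groupoid, then $\mathbb R\ltimes_DV$ is integrable for every derivation $D$, and $\mathcal G(V)$ embeds in its source-simply connected groupoid.*

**Remark.** If $\xi$ is complete, $\Psi_t$ transports all homotopies, so $K(A)=M$. This is the case covered by [2].

**Example 2.** Let $p_1,p_2$ be distinct points of $\mathbb R^2$, and let
$$M=\mathbb R^3\setminus\big([-1,1]\times\{p_1,p_2\}\big),$$
with coordinates $(x,y_1,y_2)$. Take a closed 1-form $\eta$ on $\mathbb R^2\setminus\{p_1,p_2\}$ with periods $1$ around $p_1$ and $\sqrt2$ around $p_2$. Take a function $\chi(x)$ with compact support in $(-1,1)$ and integral $1$. Then $\omega=\mathrm dx\wedge\chi\eta$ extends by zero to a smooth closed form on $M$. Following [1], give $E=TM\oplus\mathbb R$ the Lie algebroid bracket
$$[(Y,f),(Y',f')]=\big([Y,Y'],\ Yf'-Y'f+\omega(Y,Y')\big).$$

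(a) The algebroid $E$ is the hull of $A=\{\mathrm dx=1\}$. The form $\omega$ vanishes on the foliation $\mathcal F=\ker\mathrm dx$, so $V$ is the product of $\mathcal F$ and the Lie algebra $\mathbb R$. It is integrated by the Hausdorff groupoid $(M\times_{\mathbb R}M)\times\mathbb R$, and $\mathcal G(V)=\mathcal G(\mathcal F)\times\mathbb R$.

For $a=(\partial_x,0)$ we have
$$D(Y,f)=([\partial_x,Y],\ \partial_xf+\chi\eta(Y)).$$
So $\Psi_t$ translates $Y$, while $f$ changes by $\dot f=-\chi\eta(Y)$.

Let $\ell_1,\ell_2$ be loops with a common base point in the plane $x=-2$, avoiding $p_1$ and $p_2$, such that $\ell_i$ winds once around $p_i$ only. The $V$-loops $(\dot\ell_i,0)$ are null-homotopic. The map $\Psi_4$ sends them to the loops $(\dot\ell_i,-\eta(\dot\ell_i))$ in the plane $x=2$. Their classes have trivial $\mathcal G(\mathcal F)$-component, and $\mathbb R$-components $-1$ and $-\sqrt2$.

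Thus $K(A)$ contains $\mathbb Z+\sqrt2\,\mathbb Z$ over that base point, and $E=\mathbb R\ltimes V$ is not integrable. In Corollary 2 it is therefore not enough that $V$ have some Hausdorff integration. In particular, a semi-direct product of integrable Lie algebroids need not be integrable.

(b) Let $V_1=\mathbb R\partial_x\oplus\mathbb R\subset E$. The groupoid $\mathcal G(V_1)$ is the product of the flow groupoid of $\partial_x$ with $\mathbb R$, so it is Hausdorff. The sections $a_i=(\partial_{y_i},0)$ commute and normalize $V_1$. Hence the non-integrable algebroid $E$ equals $\mathbb R^2\ltimes V_1$, and Corollary 2 fails for two commuting derivations.

(c) The algebroid $V_2=\mathbb Ra_1\oplus V_1$ is integrable by Corollary 2. Since $E=\mathbb R\ltimes V_2$, the same corollary shows that $\mathcal G(V_2)$ is not Hausdorff. So the universal hull of a Hausdorff affgroupoid need not be Hausdorff. ♠

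## 6. Cotangent groupoids and aff-Poisson brackets

The cotangent groupoid $T^*G\rightrightarrows V^*$ has target and source
$$\langle\beta p,u\rangle=\langle p,u\cdot0_g\rangle,\qquad \langle\alpha p,v\rangle=-\langle p,0_g\cdot v^{-1}\rangle,\qquad p\in T_g^*G.$$
The triples $(p,q,-pq)$ form the annihilator of the graph of the multiplication of $TG$ [11].

Consider an action of $T^*G$ on the bundle $A^\dagger\to V^*$, whose projection takes an affine function to its linear part. Call the action *special linear* if, over each $g\in G$, the map $(p,f)\mapsto p\cdot f$ is linear into $A^\dagger_{\beta g}$ and $p\cdot(f+\phi)=p\cdot f+\phi$.

We write $\iota_X$ for the linear function defined by a section $X$. The Poisson bracket of $T^*G$ is normalized by $\{\iota_X,\iota_Y\}=\iota_{[X,Y]}$. As in [7], $\sigma_a$ denotes the linear section of $A^\dagger\to V^*$ corresponding to $a$.

**Theorem 5.** *Let $A$ be an affine bundle modelled on $\mathrm{Lie}(G)$. The formula*
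$$(p\cdot f)(a)-f(b)=\langle p,\Gamma(a,g,b)\rangle \tag{10}$$
*gives a bijection between Lie affgroupoid structures on $(G,A)$ and special linear actions of $T^*G$ on $A^\dagger$. For sections $a,b$, let $c_{a,b}$ be the function (10) on $T^*G$. The aff-Poisson bracket dual to the Lie affgebroid of $G$ is determined by*
$$\beta^*\{\sigma_a,\sigma_{a'}\}=\{c_{a,b},c_{a',b}\}. \tag{11}$$

*Proof.* Given $\Gamma$, property 1 of Definition 1 says exactly that (10) defines $p\cdot f$ independently of $b$, with linear part $\beta p$. This operation is special linear.

Conversely, for a special linear action the left-hand side of (10) is linear in $(p,f)$ and vanishes at $(0,\phi)$. So it is a linear function of $p$ alone, and it defines a map $\Gamma$ with property 1.

The identity $(pq)\cdot f=p\cdot(q\cdot f)$ becomes
$$\langle pq,\Gamma(a_1,gh,a_3)\rangle=\langle p,\Gamma(a_1,g,a_2)\rangle+\langle q,\Gamma(a_2,h,a_3)\rangle$$
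for all composable $p,q$. This is equivalent to property 2. The units of $T^*G$ then act trivially, because they annihilate $\Gamma(a,1_x,a)\in TM$.

Finally, $c_{a,b}=\iota_{X_{a,b}}$ and $\iota_{\overrightarrow u}=\beta^*\iota_u$. By (4), the right-hand side of (11) is $\beta^*\iota_{[a,a']}$. The bracket of [7], Theorem 19, is characterized by $\{\sigma_a,\sigma_{a'}\}=\iota_{[a,a']}$. ∎

Now consider an arbitrary aff-Poisson bracket on an affine bundle $Z\to P$ modelled on $P\times\mathbb R$. Its vector part is a Poisson tensor $\Lambda$ on $P$. A section of $Z$ gives a Poisson vector field $D$ on $P$ and a fibre coordinate $z$. The bracket is equivalent to the translation-invariant Poisson tensor
$$\Pi=\Lambda+\partial_z\wedge D$$
on $Z$ ([7], [8]).

Invariant 1-forms on $Z$ are the sections of the Lie algebroid $T^*Z/\mathbb R=\mathbb R\,\mathrm dz\oplus T^*P$, in which $[\mathrm dz,\theta]=\mathcal L_D\theta$. This is the hull of the Lie affgebroid $\mathsf PZ=\mathrm dz+T^*P$. Integrability is known to descend from $Z$ to $P$ [6]. The next theorem says exactly when it lifts.

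**Theorem 6.** *The Poisson manifold $(Z,\Pi)$ is integrable if and only if $(P,\Lambda)$ is integrable and $K(\mathsf PZ)$ is discrete in the symplectic groupoid $\mathcal G(T^*P)$. If this groupoid is Hausdorff, every aff-Poisson bracket with vector part $\Lambda$ has an integrable total space. For $Z=A^\dagger$, integrability is equivalent to the conditions of Theorem 4 for $A$.*

*Proof.* Put $E=T^*Z/\mathbb R$. If $T^*Z$ is integrable, the translations lift to its source-simply connected groupoid, and the quotient is a Lie groupoid integrating $E$ ([14], §§2–3).

Conversely, $\zeta\mapsto([\zeta],\Pi^\sharp\zeta)$ embeds $T^*Z$ as a subalgebroid of $E\times TZ$. By (F2), integrability of $E$ implies that of $T^*Z$. The first two assertions now follow from Theorem 4 and Corollary 2.

For $Z=A^\dagger$, the tensor $\Pi$ is the linear Poisson tensor of $\widehat A$ [7]. If $H$ integrates $\widehat A$, then $T^*H$ integrates $\Pi$. Conversely, $\widehat A$ is the conormal bundle of the zero section, a subalgebroid of $T^*A^\dagger$, and (F2) applies. ∎

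In particular, Example 2(a) gives a linear aff-Poisson bracket whose vector part is integrable and whose total space is not.

## 7. Concluding remarks

The hull theorem and the duality theorem of [7] both have global versions. The duality holds for all Lie affgroupoids. The existence of a hull meets one new obstruction, the subgroupoid $K$, and there is no other. In the language of [9], a Lie affgroupoid presents a vector field on the stack of $G$, and $\widehat G$ plays the role of its maximal local flow.

Two questions are not settled here. We have no criterion for the existence of a Hausdorff hull of an incomplete affgroupoid. We also do not determine the obstruction for semi-direct products with Lie algebras of dimension at least two. Lemma 1 uses the linear order of the times, and Example 2(b) shows that a further obstruction does appear there.
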